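\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kh}{\widehat{\mathfrak{k}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Yo}{\mathrm{Y}_h^{\mathrm{tw}}(\mathfrak{o}_N)}
\newcommand{\Ui}{\mathrm{U}_h^{\imath}}
\newcommand{\Uso}{\mathrm{U}_h(\widehat{\mathfrak{so}}_m)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
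\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks

\begin{document}

\title[Twisted $h$-Yangians and level-rank duality]{Associating quantum vertex algebras with orthogonal twisted $h$-Yangians and quantum level-rank duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply-laced Kac--Moody algebra of finite or affine type and an arbitrary level, we construct a quantum vertex algebra which deforms the universal affine vertex algebra of the fixed points of the Chevalley involution. Its Zhu algebra is the split $\imath$quantum group in finite type and the orthogonal twisted $h$-Yangian in affine type $A$. Thus modules for the twisted $h$-Yangian are exactly the top components of ordinary graded $\phi$-coordinated modules. In finite type $A$, the generating fields give a nonstandard deformation of $\widehat{\so}_n$. We prove that it is level-rank dual to the quantum affine algebra of $\so_m$.
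\end{abstract}

\maketitle

\section{Introduction}

Quantum vertex algebras go back to Etingof and Kazhdan \cite{EK}. Li's $\phi$-coordinated modules \cite{Li} made it possible to view representations of quantum affine algebras as modules over them; see \cite{JKLT,Kong}. Less is known for coideal subalgebras, such as the orthogonal twisted $h$-Yangian $\Yo$ of Molev, Ragoucy and Sorba \cite{MRS}. Bagnoli and Ko\v{z}i\'c \cite{BK} connected $\Yo$ with the Etingof--Kazhdan quantum vertex algebra of $\mathfrak{gl}_N$ by deforming the associativity and locality axioms for modules. This approach was developed further in \cite{BJK,BK2}.

We show that $\Yo$ has a quantum vertex algebra of its own, for which no axiom has to be changed. Let $\g$ be a simply-laced Kac--Moody algebra of finite or affine type and $\kk$ the fixed point subalgebra of its Chevalley involution. We construct a quantum vertex algebra $\V^c$, of any level $c\in\CC$, whose classical limit is the universal affine vertex algebra of $\kk$, centrally extended if $\g$ is affine. Its Zhu algebra is the split $\imath$quantum group $\Ui$ if $\g$ is of finite type, and
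\begin{equation}\label{intro1}
A(\V^c)\cong\Yo\qquad\text{for }\g=\widehat{\mathfrak{sl}}_N,\ N\geqslant3 .
\end{equation}

The same fields solve a second problem. The Fock space of $mn$ free fermions decomposes under the commuting actions of $\widehat{\so}_m$ at level $n$ and $\widehat{\so}_n$ at level $m$. This is the orthogonal level-rank duality \cite{Ha}; see also \cite{HHLQ}. Quantum versions are known in type $A$ \cite{Ug,FJM2}, and for finite-dimensional orthogonal dual pairs, where one member becomes an $\imath$quantum group \cite{NUW,ST,We}. To our knowledge, none was known in the affine orthogonal case. For a level one module $\F$ of the quantum affine algebra $\Uso$ and all $m,n\geqslant3$, we prove
\begin{equation}\label{intro2}
\F^{\ot n}\cong\bigoplus_{(\lambda,\mu)}L_h(\lambda)\ot L^\imath_h(\mu).
\end{equation}
The sum is the same as in the classical duality, and the $L_h^\imath(\mu)$ are $\phi$-coordinated modules for the algebra $\V^m$ attached to $\so_n\subset\mathfrak{sl}_n$.

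Our defining relations originate in the work of Feigin, Jimbo and Mukhin \cite{FJM}, which builds on \cite{FJMV}. They are obtained from the relations of the comodule algebra $\mathcal K_N$ of \cite{FJM} by factoring out its Heisenberg currents. The introduction to \cite{FJM} leaves open how $\mathcal K_N$ is related to twisted $q$-Yangians and $\imath$quantum groups, and anticipates that it commutes with a family of screening currents. Also, \cite[Sect.~3.1]{FJM} notes that $\mathcal K_N$ seems to have no reasonable classical limit. Our results address these points, but the proofs do not depend on \cite{FJM}. The sums of vertex operators which we use follow the pattern of \cite{FR,FJMV,FJM}, and realizing deformed currents in the commutant of a quantum affine algebra is an idea of Jimbo and Shiraishi \cite{JS}.

Section \ref{s2} collects the background. In Section \ref{s3}, we define $\V^c$ and describe its $\phi$-coordinated modules. In Section \ref{s4}, we construct such modules from free fields. They are used in Section \ref{s5} to prove that $\V^c$ is a flat deformation (Theorem \ref{flat}) and to compute its Zhu algebra (Theorem \ref{zhu}). We do not determine the Zhu algebra in type $E_8^{(1)}$. The duality \eqref{intro2} is Theorem \ref{dual} in Section \ref{s6}.

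\section{Preliminaries}\label{s2}

\subsection{$\phi$-coordinated modules}
Let $h$ and $\ell$ be indeterminates. Put
$$R=\CC[\ell][[h]],\qquad R_\nu=R/h^\nu R,\qquad q=e^{h/2},\qquad [s]=\frac{q^s-q^{-s}}{q-q^{-1}}.$$
All $\CC[[h]]$-modules are $h$-adically complete and separated. Direct sums, tensor products and polynomial algebras are completed. We often use the following standard fact.
\begin{itemize}
\item[(F)] Let $M\to M'$ be $\CC[[h]]$-linear, with $M'$ torsion-free. If the map is injective modulo $h$, then it is injective and $M$ is topologically free. If it is bijective modulo $h$, then it is bijective.
\end{itemize}

An operator series on $W$ is called \emph{regular} if it belongs to $\Hom(W,W((z_1,\ldots,z_r)))$. Let $V$ be a vertex algebra over $R_\nu$. A \emph{$\phi$-coordinated $V$-module} is an $R_\nu$-module $W$ with a linear map $Y_W(\cdot,z)\colon V\to\Hom(W,W((z)))$ such that $Y_W(\vac,z)=1$ and the following holds. For $v,v'\in V$ there is a power $\Pi$ of $z-w$ such that $\Pi\,Y_W(v,z)Y_W(v',w)$ is regular and
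\begin{equation}\label{assoc}
\big(\Pi\,Y_W(v,z)Y_W(v',w)\big)\big|_{z=we^u}=\Pi(we^u,w)\,Y_W(Y(v,u)v',w).
\end{equation}
By \cite[Sect.~4, 5]{Li}, the fields $Y_W(v,z)$ are mutually local. Conversely, any family of mutually local fields on $W$ generates a vertex algebra for which $W$ is a faithful $\phi$-coordinated module.

Over $R$, all these conditions are imposed modulo every $h^\nu$. A topologically free vertex algebra in this sense is a quantum vertex algebra \cite{EK} with the braiding $\mathcal S=1$.

\subsection{$\imath$Quantum groups and twisted $h$-Yangians}
Fix an indecomposable Cartan matrix $(a_{ij})_{i,j\in I}$ of finite or affine type, with $|I|\geqslant2$ and $a_{ij}\in\{0,-1\}$ for $i\neq j$. Let $Q$ be its root lattice and $\g$ the derived Kac--Moody algebra, with Chevalley generators $e_i^\pm$. Let $\theta$ be the involution $e_i^\pm\mapsto e_i^\mp$, and $\kk=\g^\theta$. In finite type, $\kk$ is semisimple.

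The \emph{split $\imath$quantum group} $\Ui$ is the $\CC[[h]]$-algebra with generators $B_i$ and relations
\begin{equation}\label{iserre}
B_iB_j=B_jB_i\ \text{ if }a_{ij}=0,\qquad B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\ \text{ if }a_{ij}=-1.
\end{equation}
We have $\Ui/h\Ui=\mathrm U(\kk)$, with $B_i\mapsto e_i^++e_i^-$; see \cite{Be,Ko}.

The twisted $h$-Yangian $\Yo$ is generated by the coefficients of a matrix $S(u)$ which satisfies the reflection equation \cite{MRS,BK}. As usual, we take its topologically free form, i.e., the completed integral form of the twisted $q$-Yangian. Its classical limit is the enveloping algebra of $\{X\in\mathfrak{gl}_N[\zeta^{\pm1}]:X(\zeta)=-X(\zeta^{-1})^t\}$, and the generator $s_{ij}^{(r)}$ becomes $e_{ij}\zeta^r-e_{ji}\zeta^{-r}$; see \cite{MRS} and \cite[Sect.~2.4]{Lu}.

\begin{lem}\label{yang}
In type $A_{N-1}^{(1)}$, $N\geqslant3$, we have $\Yo\cong\Ui[c_1,c_2,\ldots]$ with central $c_r$.
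\end{lem}
\begin{proof}
By \cite[Sect.~11]{Ko}, invertible multiples of $s_{i+1,i}^{(0)}$ and $s_{1N}^{(1)}$ satisfy \eqref{iserre}. The Sklyanin determinant, divided by its value at $S(u)=1$, has the form $1+h\sum_r d_ru^{-r}$. The $d_r$ are central \cite[Cor.~4.3]{MRS}, and $d_r\equiv\sum_is_{ii}^{(r)}$ modulo $h$ for $r\geqslant1$. Sending $c_r\mapsto d_r$, we get a homomorphism which is bijective modulo $h$. Now apply (F).
\end{proof}

\subsection{Current Lie algebras}\label{s23}
In finite type, let $\widehat\g=\g[t^{\pm1}]\oplus\CC K$ be the affine Lie algebra. In affine type, let $\dot\g$ be the underlying simple Lie algebra and let
$$\widehat\g=\dot\g[\zeta^{\pm1},t^{\pm1}]\oplus\Omega^1/d\,\CC[\zeta^{\pm1},t^{\pm1}],\qquad K=t^{-1}dt,$$
be the toroidal Lie algebra \cite{MRY}. In both cases $\widehat\g$ is generated by $e^\pm_{i,r}=e_i^\pm t^r$, and it acts faithfully on the lattice vertex algebra of a nondegenerate even lattice containing $Q$, with $K=1$; see \cite{MRY}. Extend $\theta$ by $e^\pm_{i,r}\mapsto e^\mp_{i,r}$ and put $\kh=\widehat\g^{\,\theta}$, $\ell=2K$. The part of $\kh$ of degree zero in $t$ is
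\begin{equation}\label{k0}
\kh_0=\kk\oplus\CC\ell\ \text{ (finite type)},\qquad \kh_0=\kk\oplus\CC\ell\oplus\bigoplus_{r\geqslant1}\CC c_r\ \text{ (affine type)}.
\end{equation}
Here $c_r=(\zeta^r+\zeta^{-r})t^{-1}dt$ is central, and $\zeta$ is scaled so that $\theta$ inverts it.

\begin{lem}\label{pres}
The Lie algebra $\kh$ is generated by $b_{i,r}=e^+_{i,r}+e^-_{i,r}$ and the central element $\ell$, with the defining relations
\begin{equation}\label{lie}
\begin{gathered}
[b_{i,r},b_{i,s}]=r\delta_{r+s,0}\,\ell,\qquad [b_{i,r},b_{j,s}]=0\ \text{ if }a_{ij}=0,\\
[b_{i,r+1},b_{j,s}]=[b_{i,r},b_{j,s+1}],\qquad [b_{i,r},[b_{i,r'},b_{j,s}]]=b_{j,r+r'+s}\ \text{ if }a_{ij}=-1.
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
The relations hold in $\kh$. Filter the Lie algebra $\mathfrak l$ which they define by the degree in the $b_{i,r}$, and filter $\kh$ by the height of roots. Then $\operatorname{gr}\kh=\CC\ell\oplus\widehat{\mathfrak n}$, where $\widehat{\mathfrak n}\subset\widehat\g$ is generated by the $e^+_{i,r}$. In $\operatorname{gr}\mathfrak l$, the top degree parts of \eqref{lie} hold. By \cite[Prop.~1.5, 1.6]{En}, these are defining relations for $\widehat{\mathfrak n}$. So we have a surjection $\CC\ell\oplus\widehat{\mathfrak n}\to\operatorname{gr}\mathfrak l$ whose composition with $\operatorname{gr}\mathfrak l\to\operatorname{gr}\kh$ is the identity. Hence $\mathfrak l=\kh$.
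\end{proof}

\section{Restricted modules as $\phi$-coordinated $\V$-modules}\label{s3}

Put $C=q^{\ell/2-1}$ and introduce the series
\begin{gather*}
f_a(x)=\exp\Big(-\sum_{r\geqslant1}\frac{q^{ar}C^r+q^{-ar}C^{-r}}{C^r+C^{-r}}\,\frac{x^r}{r}\Big),\qquad f=f_{-1},\qquad g(x)=\frac{f_2(x)}{1-x},\\
\omega(x)=\frac{[\ell/2](C+C^{-1})\,x}{(1-C^2x)(1-C^{-2}x)},\qquad
\pi(y_1,y_2)=1-\frac{q^{-1}C+qC^{-1}}{C+C^{-1}}(y_1+y_2)+y_1y_2 .
\end{gather*}
The fraction in the exponent is an even power series in $rh$ with constant term $1$. For $j\geqslant1$, the sum $\sum_rr^{2j-1}x^r$ is a rational function invariant under $x\mapsto1/x$. Therefore
\begin{equation}\label{sym}
\frac{f(x)}{1-x},\ g(x),\ \omega(x)\in\CC[\ell][x,(1-x)^{-1}][[h]]\quad\text{are invariant under }x\mapsto1/x,
\end{equation}
and the first two are $1$ modulo $h$. Let $\varphi_{ij}=1,f,g$ for $a_{ij}=0,-1,2$, respectively. Given fields $B_i(z)=\sum_rB_{i,r}z^{-r}$, write
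\begin{align*}
P_{ij}(z,w)&=\varphi_{ij}(w/z)B_i(z)B_j(w)-\delta_{ij}\,\omega(w/z),\\
P_{iij}(z_1,z_2,w)&=g(z_2/z_1)f(w/z_1)f(w/z_2)B_i(z_1)B_i(z_2)B_j(w)\\
&\qquad-\omega(z_2/z_1)\,\pi(w/z_1,w/z_2)B_j(w).
\end{align*}
The second series is considered only for $a_{ij}=-1$.

\begin{defn}
A \emph{restricted module} is an $R$-module $W$ with operators $B_{i,r}$ such that $B_{i,r}v\to0$ as $r\to\infty$ for all $v\in W$, and
\begin{gather}
P_{ij}(z,w)=P_{ji}(w,z)\ \text{ if }a_{ij}\neq-1,\qquad zP_{ij}(z,w)=-wP_{ji}(w,z)\ \text{ if }a_{ij}=-1,\label{quad}\\
P_{iij}(qw,q^{-1}w,w)=B_j(w)\ \text{ if }a_{ij}=-1.\label{cubic}
\end{gather}
It has \emph{level} $c\in\CC$ if $\ell$ acts as $c$.
\end{defn}

For example, the relation for $i=j$ reads
$$g(w/z)B_i(z)B_i(w)-g(z/w)B_i(w)B_i(z)=[\ell/2]\,\frac{\delta(C^2w/z)-\delta(C^{-2}w/z)}{C-C^{-1}},$$
where $\delta(x)=\sum_{r\in\ZZ}x^r$. The substitution in \eqref{cubic} is justified by the next lemma.

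\begin{lem}\label{reg}
Assume \eqref{quad}. Modulo $h^\nu$, the fields $B_i(z)$ are mutually local and the series $P_{ij}$, $P_{iij}$ are regular. Moreover, $P_{iij}$ is symmetric in $z_1,z_2$.
\end{lem}
\begin{proof}
The two sides of \eqref{quad} are truncated from below in $w$ and in $z$, respectively, so $P_{ij}$ is regular. Locality follows from \eqref{sym} on clearing denominators. Next,
\begin{multline*}
P_{iij}=f(w/z_1)f(w/z_2)P_{ii}(z_1,z_2)B_j(w)\\+\omega(z_2/z_1)\big(f(w/z_1)f(w/z_2)-\pi(w/z_1,w/z_2)\big)B_j(w).
\end{multline*}
Since $f(Cx)f(x/C)=(1-q^{-1}Cx)(1-qC^{-1}x)=\pi(Cx,x/C)$, each coefficient of $w$ in the large bracket vanishes at $z_2=C^{\pm2}z_1$. Its product with $\omega(z_2/z_1)$ is therefore a symmetric Laurent polynomial. Thus $P_{iij}$ is symmetric. Finally, the first term in the definition of $P_{iij}$ equals $g(z_2/z_1)f(w/z_1)B_i(z_1)P_{ij}(z_2,w)$. So $P_{iij}$ is truncated from below in $z_2$ and $w$, and by symmetry also in $z_1$.
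\end{proof}

For elements $b_i$ of a vertex algebra $V$ over $R_\nu$, define the additive counterparts
\begin{align*}
\mathsf p_{ij}(u)&=\varphi_{ij}(e^{-u})Y(b_i,u)b_j-\delta_{ij}\,\omega(e^{-u})\vac,\\
\mathsf p_{iij}(u_1,u_2)&=g(e^{u_2-u_1})f(e^{-u_1})f(e^{-u_2})Y(b_i,u_1)Y(b_i,u_2)b_j\\
&\qquad-\omega(e^{u_2-u_1})\,\pi(e^{-u_1},e^{-u_2})b_j .
\end{align*}
They belong to $V((u))$ and $V((u_1))((u_2))$ by \eqref{sym}. Consider the conditions
\begin{equation}\label{vrel}
\mathsf p_{ij}(u)\in V[[u]],\qquad \mathsf p_{iij}(u_1,u_2)\in V[[u_1,u_2]],\qquad \mathsf p_{iij}(h/2,-h/2)=b_j .
\end{equation}

\begin{defn}
Let $\V_\nu$ be the vertex algebra over $R_\nu$ with generators $b_i$ and relations \eqref{vrel}. Put $\V=\varprojlim\V_\nu$ and $\V^c=\V/(\ell-c)\V$.
\end{defn}

The first condition in \eqref{vrel} bounds the orders of locality, so $\V_\nu$ exists as a quotient of a free vertex algebra \cite{Ro}. We have $\V/h^\nu\V=\V_\nu$.

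\begin{pro}\label{equiv}
Setting $B_i(z)=Y_W(b_i,z)$ identifies the $\phi$-coordinated $\V$-modules with the restricted modules.
\end{pro}
\begin{proof}
We work over $R_\nu$. Let $W$ be a $\phi$-coordinated module for any vertex algebra $V$, let $b_i\in V$, and put $B_i(z)=Y_W(b_i,z)$. Let $P$ be one of $P_{ij}(z_1,w)$, $P_{iij}(z_1,z_2,w)$, and let $\mathsf p$ be its counterpart. By locality and \eqref{sym}, some product $\Pi$ of differences of the variables makes $\Pi P$ regular. One or two applications of \eqref{assoc} give
$$(\Pi P)\big|_{z_r=we^{u_r}}=\Pi\big|_{z_r=we^{u_r}}\;Y_W(\mathsf p,w).$$
If $P$ is regular, we cancel $\Pi$ and find that $Y_W(\mathsf p,w)=P|_{z_r=we^{u_r}}$ is a power series in the $u_r$.

Conversely, suppose that $Y_W(\mathsf p,w)$ is a power series. Applied to a vector, $\Pi P$ is a sum of homogeneous Laurent polynomials with exponents bounded below. Each of them vanishes along every diagonal at least to the same order as $\Pi$. It is thus divisible by $\Pi$, and the quotients obey the same bound. Hence $P$ is regular.

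For local fields, regularity of $P_{ij}$ implies \eqref{quad}. Indeed, on any vector both sides then lie in $W((w))((z))$, and by \eqref{sym} they agree after multiplication by a power of $z-w$. Together with Lemma \ref{reg}, this shows that \eqref{vrel} implies \eqref{quad} and \eqref{cubic}, and that the converse holds if $Y_W$ is injective.

So every $\phi$-coordinated $\V_\nu$-module is restricted. On a restricted module, the local fields $B_i(z)$ generate a vertex algebra which acts faithfully. They satisfy \eqref{vrel} in it, so this algebra is a quotient of $\V_\nu$.
\end{proof}

Let $V_Q$ be the lattice vertex algebra of $Q$.

\begin{pro}\label{classical}
Modulo $h$, the relations \eqref{quad}, \eqref{cubic} become \eqref{lie}. Furthermore, $\V/h\V$ is the universal enveloping vertex algebra of a Lie conformal algebra $\mathcal R$ whose Lie algebra of modes is $\kh$. The assignment $b_i\mapsto e_i^++e_i^-$, $\ell\mapsto2\cdot\vac$ embeds $\mathcal R$ in $V_Q$.
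\end{pro}
\begin{proof}
At $h=0$ we have $f=1-x$, $g=1$, $\omega=\ell x/(1-x)^2$ and $\pi=(1-y_1)(1-y_2)$. So \eqref{quad} gives the first three relations in \eqref{lie}. Granted these,
$$P_{iij}=(1-w/z_1)(1-w/z_2)\,\no{B_i(z_1)B_i(z_2)}\,B_j(w).$$
Its value at $z_1=z_2=w$ is $[B_{i,0},[B_{i,0},B_j(w)]]$. Also, $[B_{i,r},[B_{i,r'},B_{j,s}]]$ depends only on $r+r'+s$. This gives the last relation.

In the same way, \eqref{vrel} becomes the set of $\lambda$-bracket relations
$$[b_i{}_\lambda b_i]=\ell\lambda,\qquad [b_i{}_\lambda b_j]=0\ \ (a_{ij}=0),\qquad [b_i{}_\lambda b_j]=b_{i(0)}b_j,\ \ b_{i(0)}b_{i(0)}b_j=b_j\ \ (a_{ij}=-1).$$
Let $\mathcal R$ be the Lie conformal algebra which they define, with $\ell$ central and $\partial\ell=0$. Its enveloping vertex algebra is $\V/h\V$, and it maps to $V_Q$. By Lemma \ref{pres}, its Lie algebra of modes is a quotient of $\kh$. The faithful action from Section \ref{s23} factors through this quotient, which is therefore $\kh$. If $v\in\mathcal R$ maps to zero in $V_Q$, then $v_{(-1)}=0$ in $\kh$, and so $v=0$.
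\end{proof}

\section{Free field realization of restricted modules}\label{s4}

\subsection{Vertex operators}
Let $\Oc\subset\CC[[h]]$ be the ring of rational functions in $q^{1/2}$ which are regular at $q^{1/2}=1$. For $p\in\Oc$ and $s\in\ZZ$, put
$$\langle p\rangle(x)=x^{-p(1)/2}q^{-p'(1)/2}\exp\Big(-\sum_{r\geqslant1}p(q^r)\frac{x^r}{r}\Big),\qquad \{s\}=\langle q^s\rangle=(q^sx)^{-1/2}-(q^sx)^{1/2}.$$
Thus $\langle p+\tilde p\rangle=\langle p\rangle\langle\tilde p\rangle$ and $\{s\}(1/x)=-\{-s\}(x)$.

Let $L$ be an integral lattice. Let $(\cdot,\cdot)_q$ be a symmetric $\Oc$-valued deformation of its form which is invariant under $q\mapsto q^{-1}$. We use the usual Fock space of $L$, or of a coset of $L$, with the relations $[\xi_r,\xi'_{-r}]=r(\xi,\xi')_{q^r}$ for $\xi,\xi'\in L$ and $r>0$. The zero modes $\xi_0$, the operators $e^\xi$ and the grading are undeformed.

A \emph{symbol} is a pair $\lambda=(\lambda^-,\lambda^+)$ of elements of $L\ot\Oc$ with a common value $\bar\lambda\in L$ at $q=1$. Denote their derivatives at $q=1$ by $\dot\lambda^\pm$, and set
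\begin{multline*}
\Gamma_\lambda(z)=e^{\bar\lambda}\,z^{\bar\lambda_0+(\bar\lambda,\bar\lambda)/2}\,q^{(\dot\lambda^--\dot\lambda^+)_0/2+(\dot\lambda^-,\bar\lambda)/2}\\
\times\exp\Big(\sum_{r\geqslant1}\lambda^-(q^r)_{-r}\frac{z^r}{r}\Big)\exp\Big(-\sum_{r\geqslant1}\lambda^+(q^r)_r\frac{z^{-r}}{r}\Big).
\end{multline*}
Reordering the factors gives
\begin{equation}\label{ope}
\begin{gathered}
\Gamma_\lambda(z)\Gamma_\mu(w)=\big\langle(\lambda^+,\mu^-)_q\big\rangle(w/z)\;\no{\Gamma_\lambda(z)\Gamma_\mu(w)},\\
\no{\Gamma_\lambda(z)\Gamma_\mu(z)}=\pm\Gamma_{\lambda+\mu}(z),\qquad \Gamma_\lambda(q^sz)=\Gamma_{(q^s\lambda^-,\,q^{-s}\lambda^+)}(z),
\end{gathered}
\end{equation}
and similarly for longer products. The matrix coefficients of normally ordered products are Laurent polynomials in the square roots of the variables. These products are symmetric up to the sign by which $e^{\bar\lambda}$ and $e^{\bar\mu}$ commute. All signs are independent of $q$.

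We shall also need a fermion $\psi(z)=\sum_{r\in\ZZ+1/2}\psi_rz^{-r}$, defined by
\begin{equation}\label{ferm}
\psi(z)\psi(w)-\no{\psi(z)\psi(w)}=\frac{\{0\}}{\{1\}\{-1\}}=[1/2]\Big(\frac1{\{1\}}+\frac1{\{-1\}}\Big),\qquad x=w/z.
\end{equation}

\subsection{Deformed weights of the vector representation}
Fix $m\geqslant3$ and specialize $\ell=m$, so that $C^2=q^{m-2}$. Put $k=\lfloor m/2\rfloor$, and for $b=1,\ldots,m$ put $\bar b=m+1-b$ and $d_b=\bar b-b$. For odd $m$, we call $k+1$ the \emph{middle} index. Let $\beta_1,\ldots,\beta_k\in\ZZ^k$ be the standard simple roots of $\so_m$. For odd $m$, the root $\beta_k$ has norm $1$ and is called short. All other simple roots have norm $2$. Deform the form by $(\beta_a,\beta_{a'})_q=[(\beta_a,\beta_{a'})]$.

Consider the graph on $\{1,\ldots,m\}$ with the labelled arrows
$$a\xrightarrow{\ a,\,-a\ }a+1,\qquad \overline{a+1}\xrightarrow{\ a,\,a+2-m\ }\bar a\qquad(1\leqslant a<m/2),$$
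and, for even $m$, also $k-1\xrightarrow{k,\,1-k}k+1$ and $k\xrightarrow{k,\,1-k}k+2$. Define $\varpi_b\in\Oc^k$ by the pairings $y_{ab}=(\beta_a,\varpi_b)_q$ as follows. If $\beta_a$ is not short, each arrow $b\xrightarrow{a,s}c$ gives $y_{ab}=q^{s+1}$ and $y_{ac}=-q^{s-1}$. If $\beta_k$ is short, then
$$y_{k,k}=q^{1-k},\qquad y_{k,k+1}=q^{1-k}-q^{-k},\qquad y_{k,k+2}=-q^{-k}.$$
All other $y_{ab}$ vanish. At $q=1$, the $\varpi_b$ are the weights of $\CC^m$. Pairing with each simple root shows that
\begin{equation}\label{arrow}
\varpi_b-\varpi_c=q^s\beta_a\ \text{ for every arrow }b\xrightarrow{a,s}c,\qquad \varpi_1+C^2\varpi_m=0 .
\end{equation}

\begin{lem}\label{gram}
We have $(\varpi_b(q^{-1}),\varpi_c(q))_q=\tau+\sigma_{bc}$, where $\tau=(q-q^{-1})/(1+C^2)$ and
$$\sigma_{bc}=-\delta_{c\bar b}\,q^{2-d_b}\ \ (b<c),\qquad \sigma_{bc}=q^{-1}-q-\delta_{c\bar b}\,q^{d_c-2}\ \ (b>c),$$
while $\sigma_{bb}=1-q$ for the middle index and $\sigma_{bb}=q^{-1}$ otherwise.
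\end{lem}
\begin{proof}
Denote the left-hand side by $M_{bc}$. For an arrow $c\xrightarrow{a,s}c'$ we have $M_{bc}-M_{bc'}=q^sy_{ab}(q^{-1})$. The nonzero values are the following.
$$\begin{array}{l|l|l}
\text{arrow}&b&M_{bc}-M_{bc'}\\\hline
a\to a+1,\ a<k&a,\ a+1,\ \overline{a+1},\ \bar a&q^{-1},\ -q,\ q^{d_{a+1}-2},\ -q^{d_a-2}\\
\overline{a+1}\to\bar a,\ a<k&a,\ a+1,\ \overline{a+1},\ \bar a&q^{2-d_a},\ -q^{2-d_{a+1}},\ q^{-1},\ -q\\
a=k,\ m\text{ even}&k-1,\ k,\ k+1,\ k+2&q^{-1},\ q^{-1},\ -q,\ -q\\
k\to k+1,\ m\text{ odd}&k,\ k+1,\ k+2&q^{-1},\ q^{-1}-1,\ -1\\
k+1\to k+2,\ m\text{ odd}&k,\ k+1,\ k+2&1,\ 1-q,\ -q
\end{array}$$
They coincide with $\sigma_{bc}-\sigma_{bc'}$. As the graph is connected, $M_{bc}-\sigma_{bc}$ does not depend on $c$. It equals $\tau$ because $M_{b1}+C^2M_{bm}=0$ and $\sigma_{b1}+C^2\sigma_{bm}=q^{-1}-q$.
\end{proof}

\subsection{The fields $B_i(z)$}
We treat two settings at once. In both of them $(\alpha_i,\alpha_j)_q=[a_{ij}]$, and $L$ carries the product form.
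\begin{itemize}
\item[(a)] The Cartan matrix is arbitrary, $m=2k$ and $L=\ZZ^k\ot Q$. The $\alpha_i$ are the simple roots. We use the Fock space $W_k(\mu)$ of the coset $(\mu+Q)^k$, where $\mu$ is zero or a minuscule weight of the underlying finite root system.
\item[(b)] The type is $A_{n-1}$ and $L=\ZZ^k\ot\ZZ^n$. The form on $\ZZ^n$ is undeformed, with orthonormal basis $\epsilon_i$, and $\alpha_i=q^{1/2}\epsilon_i-q^{-1/2}\epsilon_{i+1}$. The Fock space is the super tensor power $\F^{\ot n}$. Here $\F$ is the Fock space of $\ZZ^k$, tensored with that of $\psi$ if $m$ is odd. The fermion of the $i$-th factor is denoted by $\psi_i(z)$.
\end{itemize}
Let $\Gamma_{ib}(z)$ be the vertex operator with the symbol $(\varpi_b(q)\ot\alpha_i,\ \varpi_b(q^{-1})\ot\alpha_i)$. Define
\begin{equation}\label{Bfield}
B_i(z)=\sum_{b=1}^m\Lambda_{ib}(z),\qquad
\Lambda_{ib}(z)=\begin{cases}\sqrt{-1}\,\psi_i(q^{-k}z)\psi_{i+1}(q^{-k}z)\Gamma_{ib}(z)&b\text{ middle},\\ \kappa_{ib}\,\Gamma_{ib}(z)&\text{otherwise}.\end{cases}
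\end{equation}
The constants $\kappa_{ib}\in\CC^\times$ are fixed by the classical limit. In (a), for $b\leqslant k$, the fields $\Lambda_{ib}$ and $\Lambda_{i\bar b}$ reduce to $\sum_re^+_{i,r}z^{-r}$ and $\sum_re^-_{i,r}z^{-r}$ acting on the $b$-th factor. In (b), $\Lambda_{ib}$ reduces to $\sqrt{-1}\,\psi_i^b(z)\psi_{i+1}^{\bar b}(z)$. Here $\psi_i^1,\ldots,\psi_i^m$ are the free fermions of the $i$-th factor, and $\psi_i^b$ is dual to $\psi_i^{\bar b}$.

\begin{pro}\label{free}
The fields \eqref{Bfield} define a restricted module of level $m$.
\end{pro}
\begin{proof}
Write $x=w/z$. Since $f_a=x^{1/2}\langle q^a-[a]\tau\rangle$, Lemma \ref{gram} and \eqref{ope} give
\begin{align*}
g(x)\,\Gamma_{ib}(z)\Gamma_{ic}(w)&=\gamma_{bc}(x)\,\no{\Gamma_{ib}(z)\Gamma_{ic}(w)},\\
f(x)\,\Gamma_{ib}(z)\Gamma_{jc}(w)&=x^{1/2}\gamma'_{bc}(x)\,\no{\Gamma_{ib}(z)\Gamma_{jc}(w)}\qquad(a_{ij}=-1),
\end{align*}
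where $\gamma_{bc}=\langle q^2-1+[2]\sigma_{bc}\rangle$ and $\gamma'_{bc}=\langle q^{-1}-\sigma_{bc}\rangle$. Explicitly:
$$\begin{array}{l|l|l}
&\gamma_{bc}&\gamma'_{bc}\\\hline
b<c\neq\bar b&\{2\}/\{0\}&\{-1\}\\
b>c\neq\bar b&\{-2\}/\{0\}&\{1\}\\
b=c\neq\bar b&\{2\}\{-2\}&1\\
b<c=\bar b&\{2\}/(\{0\}\{3-d_b\}\{1-d_b\})&\{-1\}\{2-d_b\}\\
b>c=\bar b&\{-2\}/(\{0\}\{d_c-3\}\{d_c-1\})&\{1\}\{d_c-2\}\\
b=c=\bar b&\{1\}\{-1\}/\{0\}^2&\{1\}\{-1\}/\{0\}
\end{array}$$
We may thus compute with matrix coefficients as rational functions over $\CC((h))$.

For $a_{ij}=0$ the fields commute. Let $a_{ij}=-1$. All $\gamma'_{bc}$ are Laurent polynomials in $x^{1/2}$, except in the last row. There, by \eqref{ferm}, the product of $\gamma'_{bc}$ with the fermions is one. Moreover, $\gamma'_{cb}(1/x)=-\gamma'_{bc}(x)$, except when $b$ is not middle and $c\in\{b,\bar b\}$. In these exceptional cases $\gamma'_{cb}(1/x)=\gamma'_{bc}(x)$, and the normally ordered product is antisymmetric. Hence \eqref{quad} holds for $i\neq j$, even term by term.

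Let $i=j$. As $\gamma_{cb}(1/x)=\gamma_{bc}(x)$, the matrix coefficients of $P_{ii}$ are symmetric rational functions. It suffices to show that $\{0\}P_{ii}$ has no poles: being antisymmetric, it is then divisible by $\{0\}$. By \eqref{ope}, \eqref{arrow} and the choice of the $\kappa_{ib}$,
\begin{equation}\label{fusion}
\no{\Lambda_{i1}(z)\Lambda_{im}(C^2z)}=1,\qquad
\no{\Lambda_{ib}(z)\Lambda_{i\bar b}(w)}=\no{\Lambda_{i,b+1}(z)\Lambda_{i,\bar b-1}(w)}\ \text{ at }x=q^{d_b-3}.
\end{equation}
Here $b<m/2$, and $\Lambda_{i,b+1}$ is replaced by $\Gamma_{i,b+1}$ if $b+1$ is middle. Consider
$$S(z,w)=\sum_{b=1}^k\frac{\{2\}}{\{3-d_b\}\{1-d_b\}}\,\no{\Lambda_{ib}(z)\Lambda_{i\bar b}(w)} .$$
Since $d_{b+1}=d_b-2$, the terms $b$ and $b+1$ share the denominator $\{3-d_b\}$. Their residues there cancel by \eqref{fusion}. The remaining denominators are $\{2-m\}$ and $\{3-d_k\}$, and for even $m$ the latter cancels against $\{2\}$. Evaluating the residues, we find that modulo terms without poles
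$$S(z,w)\equiv\frac{[m/2]}{\{2-m\}}-\frac{[1/2]}{\{1\}}\,G,\qquad G=\begin{cases}\no{\Gamma_{i,k+1}(z)\Gamma_{i,k+1}(w)}&m\text{ odd},\\0&m\text{ even}.\end{cases}$$
By Wick's theorem and the vanishing of $\no{\psi(z)\psi(z)}$, the singular part of the middle term of $\{0\}gB_iB_i$ is the function \eqref{ferm} times $G$. Therefore
\begin{align*}
\{0\}\,g(x)B_i(z)B_i(w)&\equiv S(z,w)-S(w,z)+[1/2]\Big(\frac1{\{1\}}+\frac1{\{-1\}}\Big)G\\
&\equiv[m/2]\Big(\frac1{\{2-m\}}+\frac1{\{m-2\}}\Big)=\{0\}\,\omega(x),
\end{align*}
which completes the proof of \eqref{quad}.

It remains to prove \eqref{cubic}. Fix $c$ and replace $B_j$ by $\Lambda_{jc}$ in $P_{iij}$. The proof of Lemma \ref{reg} still applies. As the Fock space is graded, it shows that all matrix coefficients are Laurent polynomials. So we may substitute $z_1=qw$ and $z_2=q^{-1}w$ one after the other, in either order. With $x=z_2/z_1$, we have
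\begin{align*}
\omega(x)\,\pi(w/z_1,q)&=[m/2]\,\frac{C^{-1}(1-q^2)x}{1-C^{-2}x}&&\text{at }z_2=q^{-1}w,\\
\omega(x)\,\pi(q^{-1},w/z_2)&=[m/2]\,\frac{C^{-1}(q^{-2}-1)}{1-C^{-2}x}&&\text{at }z_1=qw.
\end{align*}
Both expressions equal $-1$ at $x=q^{-2}$. It is thus enough to show that the triple product vanishes for one order of substitution. Its term $\Lambda_{ib}(z_1)\Lambda_{ib'}(z_2)\Lambda_{jc}(w)$ carries the factor
$$\gamma_{bb'}(z_2/z_1)\,\gamma'_{bc}(w/z_1)\,\gamma'_{b'c}(w/z_2).$$
The substitution $z_1=qw$ kills the second factor if $b>c$. The substitution $z_2=q^{-1}w$ kills the third factor if $b'<c$.

Let $m$ be even. Then $\gamma_{bb'}$ can have a pole at $q^{-2}$ only if $b>k\geqslant b'$. Substitute $z_1$ first if $c\leqslant k$, and $z_2$ first if $c>k$. This removes all terms with such a pole. After both substitutions, only the terms with $b\leqslant c\leqslant b'$ remain. For them $\gamma_{bb'}(q^{-2})=0$ unless $(b,b')=(k,k+1)$. In that case $c$ is $k$ or $k+1$, and the factor $\gamma'_{k,k+1}=\gamma'_{k+1,k}=\{1\}\{-1\}$ vanishes.

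Let $m$ be odd. Then every term is regular at the point in question. Again only $b\leqslant c\leqslant b'$ can contribute, and $\gamma_{bb'}(q^{-2})=0$ unless $b=b'=c$ is middle. In that case both factors $\gamma'$ vanish. In each term of Wick's expansion, the common fermion of $\Lambda_{jc}(w)$ is contracted at most once, so at most one of the two zeros is compensated. This term vanishes too.
\end{proof}

\section{Twisted $h$-Yangian as the Zhu algebra of $\V^c$}\label{s5}

We start with two lemmas. The first one lets us pass from large even levels to all levels.

\begin{lem}\label{lead}
Let $\mathfrak a=\CC\ell\oplus\mathfrak a'$ be a Lie algebra (resp.\ Lie conformal algebra) embedded in an associative algebra (resp.\ vertex algebra) $\E$ so that $\ell\mapsto2$. Let $\rho_k$ be the diagonal homomorphism from its universal enveloping algebra (resp.\ vertex algebra) to $\E^{\ot k}$.
\begin{enumerate}
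\item The maps $\rho_k$, $k\geqslant2$, have no common kernel.
\item In the first case, suppose that $\kk\subset\mathfrak a'$ are subalgebras and that $\E=\CC1\oplus\mathfrak a'\oplus\mathfrak c$ as $\kk$-modules. Then, for $k\geqslant r$, the restriction of $\rho_k$ to the filtration space $\mathrm U_{\leqslant r}(\mathfrak a')$ has a $\kk$-equivariant left inverse.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\E=\CC1\oplus\mathfrak a'\oplus\mathfrak c$. We have $\rho_k(\ell)=2k$. For $x_1,\ldots,x_j\in\mathfrak a'$ and $j\leqslant k$, the image of the (normally ordered) monomial $x_1\cdots x_j$ has at most $j$ tensor factors outside $\CC1$. Its component in $\mathfrak a'^{\ot j}\ot1^{\ot(k-j)}$ is $\sum_{\sigma}x_{\sigma(1)}\ot\cdots\ot x_{\sigma(j)}$. So the top degree PBW coefficients of an element of the common kernel are polynomials in $\ell$ which vanish at all large even integers. This proves (1). For (2), identify $\mathrm U_{\leqslant r}(\mathfrak a')$ with $S^{\leqslant r}(\mathfrak a')$ by symmetrization. Compose $\rho_k$ with the projection to the above components for $j\leqslant r$, and then with multiplication in $S(\mathfrak a')$. The result is an equivariant triangular operator with diagonal entries $j!$, hence invertible.
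\end{proof}

A restricted module is \emph{$\NN$-graded} if $W=\bigoplus_{d\geqslant0}W_d$ and $B_{i,r}W_d\subset W_{d-r}$. We call $W_0$ its \emph{top}. We call $W$ \emph{admissible} if all $W_d$ are free $\CC[[h]]$-modules of finite rank and the $\kh$-module $\overline W=W/hW$ is integrable.

\begin{lem}\label{lift}
In finite type, let $W$ and $W'$ be admissible modules of the same level. Then every homogeneous homomorphism $\overline W\to\overline W{}'$ lifts to a homomorphism $W\to W'$. Every graded direct summand of $\overline W$ lifts to a graded direct summand of $W$.
\end{lem}
\begin{proof}
Suppose that a homogeneous linear lift $\chi$ commutes with all $B_{i,r}$ modulo $h^j$. Then
$$E=\{(v,v')\in(W\oplus W')/h^{j+1}\ :\ v'\equiv\chi v\bmod h^j\}$$
is a restricted module, and $E/hE$ is a graded extension of $\overline W$ by $\overline W{}'$ over $\kh$. This extension is integrable, so it splits by complete reducibility \cite[Thm.~10.7]{Kac}. A splitting is precisely a map $\chi'$ such that $\chi+h^j\chi'$ commutes with the $B_{i,r}$ modulo $h^{j+1}$. Passing to the limit proves the first claim. The second follows because idempotents lift in $h$-adically complete algebras.
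\end{proof}

\begin{thm}\label{flat}
For every $c\in\CC$, the algebra $\V^c$ is topologically free, and hence a quantum vertex algebra. Its classical limit is the universal vertex algebra of $\kh$ at the level $\ell=c$. Its $\phi$-coordinated modules are exactly the restricted modules of level $c$.
\end{thm}
\begin{proof}
By Propositions \ref{equiv} and \ref{free}, the spaces $W_k(0)$, $k\geqslant2$, are $\phi$-coordinated $\V$-modules. We claim that their module maps have no common kernel modulo $h$.

We have $\overline{W_k(0)}=V_Q^{\ot k}$. Let $\rho_k\colon\V/h\V\to V_Q^{\ot k}$ be the diagonal map given by Proposition \ref{classical}. It preserves the weight grading $L_0$, in which $b_i$ has weight $1$. The map $v\mapsto Y(z^{L_0}v,z)$ is injective. It is a $\phi$-coordinated module map for Zhu's vertex algebra structure $Y(e^{uL_0}v,e^u-1)$ on $V_Q^{\ot k}$; see \cite{Zh,Li}. The products of that structure differ from the original ones by terms of lower weight. So a homogeneous $v\in\V/h\V$ acts as $Y(z^{L_0}\tilde v,z)$, where $\tilde v$ is $\rho_k(v)$ plus terms of lower weight. The claim now follows from Lemma \ref{lead}(1).

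By (F), $\V$ is topologically free over $\CC[[h]]$. By the PBW theorem, $\V/h\V$ is free over $\CC[\ell]$. Lifting a basis, we see that $\V$ is topologically free over $R$, so each $\V^c$ is topologically free. The other assertions follow from Propositions \ref{equiv} and \ref{classical}.
\end{proof}

Following Frenkel and Zhu \cite{FZ}, we regard the Zhu algebra as the universal algebra acting on tops; cf.\ \cite{Li2}. To construct it, take the free $R_\nu$-algebra on the $B_{i,r}$, with $\deg B_{i,r}=-r$. Divide it by the left ideal generated by all elements of negative degree. Let $\mathbb M_\nu$ be the largest quotient of this module on which \eqref{quad}, and then \eqref{cubic}, hold. For any $\NN$-graded restricted $R_\nu$-module $W$, the degree preserving homomorphisms $\mathbb M_\nu\to W$ correspond to the vectors of $W_0$. Hence $A_\nu=(\mathbb M_\nu)_0$ is an algebra, which acts on $\mathbb M_\nu$ from the right and on all tops from the left. The \emph{Zhu algebras} are
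$$A(\V)=\varprojlim A_\nu,\qquad A(\V^c)=A(\V)/(\ell-c).$$

\begin{thm}\label{zhu}
For every $c\in\CC$, the assignment $B_i\mapsto B_{i,0}$ extends to an isomorphism
\begin{enumerate}
\item $\Ui\cong A(\V^c)$ in finite type;
\item $\Ui[c_1,c_2,\ldots]\cong A(\V^c)$ in affine type other than $E_8^{(1)}$.
\end{enumerate}
In particular, $A(\V^c)\cong\Yo$ in type $A^{(1)}_{N-1}$ for all $N\geqslant3$.
\end{thm}
\begin{proof}
Write $A=A(\V)$ and $B_i=B_{i,0}$. By Proposition \ref{classical}, Lemma \ref{pres} and the PBW theorem, $A/hA=\mathrm U(\kh_0)$.

First, we check \eqref{iserre} by restricting the relations to a top and projecting back to it. If $a_{ij}=0$, then $B_iB_j=B_jB_i$. Let $a_{ij}=-1$. The projected series are homogeneous of degree zero. The projection of $P_{ij}(z,w)$ is a power series in $w/z$ with constant term $B_iB_j$. By \eqref{quad}, it equals $B_iB_j-(w/z)B_jB_i$.

In the projection of $P_{iij}$, the exponents of $z_1$ are nonpositive. By \eqref{quad}, those of $z_2$ are at least $-1$, and the coefficient of $z_2^{-1}$ is $-wP_{ij}(z_1,w)B_i$. The constant term is $B_i^2B_j$. By the symmetry in $z_1,z_2$, the projection of $P_{iij}$ is therefore
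$$B_i^2B_j-\Big(\frac w{z_1}+\frac w{z_2}\Big)B_iB_jB_i+\frac{w^2}{z_1z_2}B_jB_i^2 .$$
So \eqref{cubic} turns into the second relation in \eqref{iserre}, and we get a homomorphism $\Ui\to A$.

Next, we prove that $A$ is topologically free. In finite type, let $\mathfrak p\subset\g\subset V_Q$ be the $(-1)$-eigenspace of $\theta$. It is a faithful $\kk$-module, and it is killed by the positive modes of $\kh$. So $\mathfrak p^{\ot k}$ is the lowest component of a direct summand of $V_Q^{\ot k}$. By Lemma \ref{lift}, this summand lifts to $W_k(0)$, and $A$ acts on the top of the lift. Put $\E=\End\mathfrak p$.

In affine type, choose a nonzero minuscule weight $\mu$ of $\dot\g$, and let $E$ be the corresponding module. This is where $E_8^{(1)}$ is excluded. The top of $W_k(\mu)$ is $E[\zeta^{\pm1}]^{\ot k}[[h]]$. On each factor, $\zeta$ is a multiple of the translation by the null root, and it commutes with the $B_i(z)$. Put $\E=(\End E)[\zeta^{\pm1}]$. The classical action embeds $\kh_0$ in $\E$, with $c_r\mapsto\zeta^r+\zeta^{-r}$.

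In both cases we obtain homomorphisms $\tilde\rho_k\colon A\to\E^{\ot k}[[h]]$ which reduce to the maps $\rho_k$ of Lemma \ref{lead} for $\mathfrak a=\kh_0$. By that lemma and (F), they have no common kernel and $A$ is topologically free. In finite type, \eqref{k0} and (F) give $A\cong\Ui[\ell]$, which proves (1).

In affine type, it remains to lift each $c_r$ to a central element of $A$. Write $\kh_0=\CC\ell\oplus\mathfrak a'$, where $\mathfrak a'$ is spanned by $\kk$ and the $c_r$. The hypothesis of Lemma \ref{lead}(2) holds: $\CC[\zeta^{\pm1}]$ and $\dot\g[\zeta^{\pm1}]$ are direct summands of $\E$, and $\kk$ is an eigenspace of $\theta$ in the latter. Moreover, the centralizer of $\kk$ in $\E^{\ot k}$ is the center $Z_k=\CC[\zeta_1^{\pm1},\ldots,\zeta_k^{\pm1}]$. Indeed, evaluation at a generic point $(\zeta_1,\ldots,\zeta_k)$ maps $\kk$ onto $\dot\g^{\oplus k}$, which acts irreducibly on $E^{\ot k}$.

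Suppose that $\tilde c$ lifts $c_r$ and that $[\tilde c,B_i]\in h^jA$ for all $i$. For $j=1$, any lift will do. Let $D_i\in\mathrm U(\mathfrak a')[\ell]$ be the class of $h^{-j}[\tilde c,B_i]$. Arguing order by order in $h$, we find $X_k\in\E^{\ot k}$ such that $\tilde\rho_k(\tilde c)\in Z_k[h]+h^jX_k$ modulo $h^{j+1}$. Hence
$$\rho_k(D_i)=[X_k,\rho_k(b_{i,0})]\qquad\text{for all }i.$$
For large $k$, apply the left inverse from Lemma \ref{lead}(2). We get $X_k'\in\mathrm U(\mathfrak a')$ with $D_i|_{\ell=2k}=[X'_k,b_{i,0}]$. Lagrange interpolation in $\ell$ yields $X\in\mathrm U(\mathfrak a')[\ell]$ with $D_i=[X,b_{i,0}]$ for all $i$. Subtracting a lift of $h^jX$ from $\tilde c$ improves $j$ to $j+1$.

In the limit, we obtain a lift $\tilde c$ which commutes with all $B_i$. Then $\tilde\rho_k(\tilde c)\in Z_k[[h]]$ for all $k$, so $\tilde c$ is central. The resulting map $\Ui[\ell,c_1,c_2,\ldots]\to A$ is bijective by \eqref{k0} and (F). Setting $\ell=c$ proves (2). The last assertion follows from Lemma \ref{yang}.
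\end{proof}

\begin{kor}
Let $N\geqslant3$ and $c\in\CC$. In type $A_{N-1}^{(1)}$, the top of every $\NN$-graded $\phi$-coordinated $\V^c$-module is a $\Yo$-module. Conversely, every topologically free $\Yo$-module is the top of a topologically free $\NN$-graded $\phi$-coordinated $\V^c$-module.
\end{kor}
\begin{proof}
Only the converse needs proof. Given $M$, the module $\varprojlim\mathbb M_\nu\ot_{A_\nu}(M/h^\nu M)$ has top $M$. Divide it by the largest graded submodule which meets $M$ trivially. Applying words in the $B_{i,r}$ embeds each component of the quotient in a product of copies of $M$. Hence the quotient is topologically free.
\end{proof}

\section{Level-rank duality for the quantum affine algebra of $\so_m$}\label{s6}

Let $m,n\geqslant3$, and consider setting (b) of Section \ref{s4}. Let $x_a^\pm(z)$ and $K_a^\pm(z)$ be the Drinfeld currents of $\Uso$, normalized so that the roots of norm $2$ have the parameter $q$. By \cite{FJ,Br}, the space $\F$ is a level one module on which
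$$K_a^+(z)=\Gamma_{(0,\,(q^{-1}-q)\beta_a)}(z),\qquad K_a^-(z)=\Gamma_{((q^{-1}-q)\beta_a,\,0)}(z).$$
The current $x_a^\pm(z)$ acts as an invertible scalar multiple of $\Gamma_\lambda(z)$ with $\lambda^-=\lambda^+=\pm q^{\mp1/2}\beta_a$, multiplied by $\psi(z)$ if $\beta_a$ is short. We let $\Uso$ act on $\F^{\ot n}$ through the Drinfeld coproduct \cite{DI,Da}. It is coassociative, and on $\F\ot\F$ it reads
\begin{equation}\label{copr}
\begin{aligned}
\Delta x_a^+(w)&=x_a^+(w)\ot1+K_a^-(q^{1/2}w)\ot x_a^+(qw),\\
\Delta x_a^-(w)&=1\ot x_a^-(w)+x_a^-(qw)\ot K_a^+(q^{1/2}w).
\end{aligned}
\end{equation}

\begin{pro}\label{comm}
The fields \eqref{Bfield} commute with the action of $\Uso$ on $\F^{\ot n}$.
\end{pro}
\begin{proof}
The field $B_i(z)$ acts only on the factors $i$ and $i+1$. By coassociativity, it suffices to treat $\F\ot\F$, and we drop the index $i$. It is enough to consider $x_a^\pm$, as their commutator determines $K_a^\pm$. Write either line of \eqref{copr} as $X_1(w)+X_2(w)$. Up to a common invertible factor and the fermion, $X_j$ is a vertex operator with the symbol $(\beta_a\ot v_j^-,\beta_a\ot v_j^+)$, where:
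$$\begin{array}{c|c|c|c}
&v_1^-=v_1^+&v_2^-&v_2^+\\\hline
x_a^+&(q^{-1/2},0)&(q^{-1/2}-q^{3/2},\ q^{1/2})&(0,\ q^{-3/2})\\
x_a^-&(0,-q^{1/2})&(-q^{3/2},\ 0)&(-q^{-1/2},\ q^{-3/2}-q^{1/2})
\end{array}$$
For $\alpha=(q^{1/2},-q^{-1/2})$, both rows satisfy
\begin{equation}\label{vv}
(v_1^\pm,\alpha)=1,\qquad(v_2^\pm,\alpha)=-q^{\mp2},\qquad v_1^\pm-v_2^\pm=q^{\mp1}\alpha .
\end{equation}
So the contractions in $X_1(w)\Gamma_b(z)$ and $X_2(w)\Gamma_b(z)$ are $\langle y_{ab}\rangle$ and $\langle-q^{-2}y_{ab}\rangle$, evaluated at $z/w$. In the opposite order, $q$ and $z/w$ are inverted. This changes the rational function by the sign $(-1)^{y_{ab}(1)}$, which is compensated by the sign of normal ordering. Thus $[X_j(w),\Lambda_b(z)]$ is a sum of delta functions supported at the poles.

Suppose that $\beta_a$ is not short. The only singular products are $X_1\Lambda_c$ and $X_2\Lambda_b$ for the arrows $b\xrightarrow{a,s}c$, and both have the contraction $1/\{s-1\}$. At its pole $w=q^{s-1}z$, the symbols of the two normally ordered products differ by
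$$\big((q^s\beta_a-\varpi_b(q)+\varpi_c(q))\ot\alpha,\ (q^{-s}\beta_a-\varpi_b(q^{-1})+\varpi_c(q^{-1}))\ot\alpha\big)$$
according to \eqref{vv}. This difference vanishes by \eqref{arrow}.

Suppose that $\beta_k$ is short. Then $X_1$ contains one of the two fermions at the point $w$, and $X_2$ contains the other at $qw$. The products $X_2\Lambda_k$ and $X_1\Lambda_{k+2}$ have the contractions $1/\{-1-k\}$ and $1/\{-k\}$, while $X_1\Lambda_k$ and $X_2\Lambda_{k+2}$ are regular. In $X_1\Lambda_{k+1}$ and $X_2\Lambda_{k+1}$, the terms with contracted fermions have the factors
$$\frac{\{1-k\}}{\{-k\}}\cdot\frac{\{-k\}}{\{1-k\}\{-1-k\}}=\frac1{\{-1-k\}},\qquad
\frac{\{-2-k\}}{\{-1-k\}}\cdot\frac{\{-1-k\}}{\{-k\}\{-2-k\}}=\frac1{\{-k\}}.$$
The other terms are regular because $\no{\psi(z)\psi(z)}=0$. So again the poles are those of $X_1\Lambda_c$ and $X_2\Lambda_b$ at $w=q^{s-1}z$, for the two arrows $b\xrightarrow{k,s}c$. The symbols agree as before. In all four residues, the remaining fermion sits at the point $q^{-k}z$, and it is the same fermion for both products attached to one arrow.

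Consequently, each arrow contributes to $[X_1+X_2,B]$ a complex constant, independent of $q$, times a series which is nonzero modulo $h$. Different arrows shift the lattice differently. Modulo $h$ the commutator vanishes, since $\sum_b\psi_1^b\psi_2^{\bar b}$ commutes with the diagonal action of $\widehat{\so}_m$. Hence all the constants are zero.
\end{proof}

Modulo $h$, the space $\F^{\ot n}$ is the Neveu--Schwarz Fock space of $mn$ free fermions. It carries the standard actions of $\widehat{\so}_m$ at level $n$ and of $\kh=\widehat{\so}_n$ at level $m$. By Hasegawa's theorem \cite{Ha}, it is a finite sum
\begin{equation}\label{hase}
\overline{\F^{\ot n}}=\bigoplus_{(\lambda,\mu)\in\mathcal B}L(\lambda)\ot L(\mu)
\end{equation}
of products of irreducible integrable highest weight modules. The family $\mathcal B$ is described in terms of Young diagrams in \cite{Ha,HHLQ}. Let $L_h(\lambda)$ be the integrable $\Uso$-module which deforms $L(\lambda)$. Below, gradings are considered up to a shift.

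\begin{thm}\label{dual}
Let $m,n\geqslant3$. For each $\mu$ occurring in \eqref{hase}, there is an admissible restricted module $L_h^\imath(\mu)$ of type $A_{n-1}$ and level $m$ which deforms $L(\mu)$, unique up to isomorphism. With respect to $\Uso$ and the fields \eqref{Bfield},
$$\F^{\ot n}\cong\bigoplus_{(\lambda,\mu)\in\mathcal B}L_h(\lambda)\ot L_h^\imath(\mu).$$
After inverting $h$, the $L_h^\imath(\mu)$ are absolutely irreducible and pairwise nonisomorphic graded modules.
\end{thm}
\begin{proof}
Let $M_\lambda$ be the direct sum of the spaces of homogeneous $\Uso$-homomorphisms $L_h(\lambda)\to\F^{\ot n}$. By Propositions \ref{free} and \ref{comm}, it is a graded restricted module, and its components are free of finite rank. The proof of Lemma \ref{lift} applies verbatim to $\Uso$. Thus $\overline M_\lambda$ is the multiplicity space of $L(\lambda)$ in \eqref{hase}. By (F), the evaluation map $\bigoplus_\lambda L_h(\lambda)\ot M_\lambda\to\F^{\ot n}$ is bijective.

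Each $M_\lambda$ is admissible. By Lemma \ref{lift}, the decomposition of $\overline M_\lambda$ into the modules $L(\mu)$ lifts to $M_\lambda$. The same lemma and (F) show that any two admissible deformations of $L(\mu)$ are isomorphic.

As $L(\mu)$ is irreducible, words in the modes span all linear maps between any two of its graded components. By Nakayama's lemma, the same holds for $L_h^\imath(\mu)$. This gives absolute irreducibility. Finally, a nonzero homogeneous homomorphism over $\CC((h))$ can be rescaled to one over $\CC[[h]]$ which is nonzero modulo $h$. So it exists only between modules with the same $\mu$.
\end{proof}

\begin{rem}
The matrix coefficients of both actions are algebraic over $\mathbb Q(q)$. A decomposition into absolutely irreducible graded modules is unaffected by extensions of an algebraically closed ground field. Hence Theorem \ref{dual} also gives the decomposition of $\F^{\ot n}$, with the classical characters, for every transcendental complex number $q$. Our proof does not cover algebraic values of $q$.
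\end{rem}

\end{document}
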